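# Desorption kinetics and unique determination of binding energies in porous single-wall carbon nanotube samples

Claude

*Autonomous unpublished manuscript*

**Abstract**

Thermal desorption (TD) spectra of Xe from single-wall carbon nanotube (SWNT) paper have been analyzed with a linear, single-site coupled desorption-diffusion (CDD) model. That analysis must assume a prefactor, a mean free path, a surface area and an initial concentration profile, and it cannot exclude inhomogeneous broadening. We extend the model to nonlinear analytic isotherms and prove that none of these inputs is needed. Any segment of a single noise-free spectrum determines the isotherm at all coverages and temperatures, as well as the initial profile. For Langmuir sites it determines the entire distribution of binding energies. We also derive an exact formula for the low-coverage binding energy, a necessary and sufficient test for a single Langmuir affinity, and bounds on the energy obtained from two heating rates. The work is theoretical, and no new data are reported.

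## 1. Introduction

The strength with which gases bind to SWNT bundles governs the use of these materials in sensing and gas storage, and xenon is a standard probe of it. Adsorption isotherms gave low-coverage binding energies of 27.2 kJ/mol [1] and, for purified tubes of different origin, 24.7 kJ/mol [2]. Ulbricht, Kriebel, Moos and Hertel [3] obtained 27 kJ/mol from TD spectra by introducing the CDD model, which later diffusion experiments supported [4]. They estimated an error of up to 15% from poorly known parameters. They also left open whether the spectra are partly broadened by a spread of binding energies, because the initial profile is unknown.

Later methods do not settle this question. Inversions for energy distributions [5,6] do not treat concentration gradients. Gradients are included in the closely related theory of hydrogen trapping in metals, where energies are obtained from approximate formulas [7] or from numerical fits with a prescribed initial profile [8]. Simulations show that the spectra depend strongly on how the sample was loaded [9]. Uniqueness theorems for nonlinear diffusion coefficients rely on controlled boundary inputs [10,11]. Theorems that recover both a coefficient and an unknown initial state from one passive measurement have been obtained for linear equations [12,13].

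Here we show that one spectrum determines a nonlinear, temperature-dependent isotherm together with the initial profile. This holds for every nonzero profile below saturation, and to our knowledge it is the first such theorem for diffusion-limited desorption. We then derive three relations that extract energies without fitting a transport model.

## 2. Model

The sample is a uniform slab $0<z<L$, open to vacuum at $z=0$ and sealed at $z=L$. As in Ref. [3], the adsorbate is in local equilibrium with the pore gas, which carries the flux:

$$\frac{\partial C}{\partial t}=D_g\frac{\partial^2C_g}{\partial z^2},\qquad D_g=\frac{\lambda v}{3},\qquad C_g=\frac{fp}{RT}.\tag{1}$$

Here $C$ is the total concentration, $p$ the pressure, $\lambda$ the mean free path, $v$ the mean speed and $f$ the void fraction. We neglect direct desorption from the outer face, which is about 1/2700 of the internal surface for the samples of Ref. [3].

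Set $x=\pi z/2L$, $c=2LC/\pi$ and $u=\pi D_gC_g/2L$, and write the isotherm as $u=\Phi(c,T)$. Then

$$c_t=\partial_x^2\,\Phi(c,T(t)),\qquad c(0,t)=0,\qquad c_x(\pi/2,t)=0.\tag{2}$$

All $x$-integrals below run from 0 to $\pi/2$. The retained amount and the measured flux per unit area are

$$M=\int c\,dx,\qquad J=-\frac{dM}{dt}=u_x(0,t).\tag{3}$$

We make two assumptions.

* $\Phi$ is real-analytic in $c$ and $T^{-1/2}$ for $0\le c<c_{\rm sat}\le\infty$ and $T^{-1/2}\ge0$. Throughout this range $\Phi(0,T)=0$ and $\Phi_c>0$.
* The initial profile $c_0$ is measurable and nonnegative, with $M(0)>0$ and $\sup c_0<c_{\rm sat}$.

The main example is a population of Langmuir sites with binding energy $E$, prefactor $\nu$ and area $\sigma$:

$$c=\int\theta\,dN(E,\kappa),\qquad\theta=\frac{u}{u+\kappa e^{-E/RT}},\qquad\kappa=\frac{2\pi\lambda f\nu}{3L\sigma N_A}.\tag{4}$$

The distribution $N$ is any finite measure, discrete or continuous, with compact support in $E>0$, $\kappa>0$. Equation (4) omits the gas stored in the pores, a fraction of about $2\times10^{-7}$ at 140 K and low coverage with the parameters of Ref. [3].

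The assumptions also cover a one-dimensional lattice gas with nearest-neighbor attraction, which is a model for Xe chains in grooves. They cover the full linear equation (11) of Ref. [3] as well, including its pore-gas and surface-diffusion terms.

We define the dilute-limit rate $D$ and the differential binding energy $q$ by

$$D(T)=\Phi_c(0,T),\qquad q(c,T)=RT^2\,\partial_T\ln\Phi .\tag{5}$$

Differentiating Eq. (4) at fixed $c$ gives

$$q=\frac{\int E\,\theta(1-\theta)\,dN}{\int\theta(1-\theta)\,dN}.\tag{6}$$

Let $b=e^{E/RT}/\kappa$ be the affinity of a site. Let $\langle\cdot\rangle$ denote the average with weight $b\,dN$, which is the site occupation at vanishing coverage. The low-coverage binding energy is then $q(0,T)=RT^2D'/D=\langle E\rangle$.

We use standard parabolic theory [14]. Reflection at $x=\pi/2$ turns Eq. (2) into a uniformly parabolic Dirichlet problem. Its solution obeys $0\le c\le\sup c_0$, and $J>0$ for $t>0$. The solution is smooth within any linear ramp or isothermal hold. If the ramp or hold is continued indefinitely, each derivative stays bounded at large times. At heating rate $\beta$,

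$$u_t=\Phi_c\,u_{xx}+\beta\,\Phi_T .\tag{7}$$

The coefficients are analytic in $u$ and $t$, so $J$ is real-analytic in $t$ within each ramp or hold. This follows by Angenent's argument [15]. For a time $t_1$ inside the ramp or hold, $u(x,t_1+\mu t)$ solves an equation analytic in $\mu$ with fixed initial data. It is therefore analytic in $\mu$, by the implicit function theorem in Hölder spaces.

## 3. Results and discussion

**Result I.** *Two samples with isotherms $\Phi,\tilde\Phi$ and profiles $c_0,\tilde c_0$ are heated with the same ramp $T=T_0+\beta t$, $\beta>0$. If their fluxes agree on some time interval, then $\Phi=\tilde\Phi$ wherever both are defined, and $c_0=\tilde c_0$ almost everywhere. For isotherms of the form (4), $N=\tilde N$.*

In particular, no choice of initial profile or transport parameters lets a single-site model reproduce exactly the spectrum of an inhomogeneous sample.

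By analyticity, the two fluxes agree for all $t>0$ when both solutions are continued along the ramp. This continuation only compares two solutions of Eq. (2), so the real sample need not reach high temperatures. We compare the solutions at long times, using exponential expansions of the kind developed by Foias and Saut [16].

We first need two asymptotic formulas, valid both for a ramp and for a hold. Introduce

$$\tau=\int_0^tD\,dt',\qquad F(c,\tau)=\frac{\Phi}{D}=c+\sum_{k\ge2}F_k(\tau)c^k,\qquad c_\tau=\partial_x^2F.\tag{8}$$

Since $D$ has a positive limit, $\tau$ grows in proportion to $t$. Each derivative of $F$ is bounded at large $\tau$ on the range of the solution.

Let $Z_\mu$ stand for any function that, with all its derivatives, is $O(e^{-\mu'\tau})$ uniformly in $x$ for every $\mu'<\mu$. Thus $Z_\mu Z_\eta=Z_{\mu+\eta}$. If each derivative of a function is bounded, the interpolation inequalities show that it suffices to check the decay of its $L^2$ norm.

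Suppose $y$ has bounded derivatives, obeys the boundary conditions of Eq. (2), and satisfies $y_\tau-y_{xx}=G$ with $G=Z_\mu$. Then there are constants $\alpha_n$ such that

$$y=\sum_{n\ {\rm odd},\ n^2<\mu}\alpha_ne^{-n^2\tau}\sin nx+Z_\mu .\tag{9}$$

Indeed, the Fourier coefficients obey $y_n'+n^2y_n=G_n$. For $n^2<\mu$ this gives

$$y_n=\alpha_ne^{-n^2\tau}-\int_\tau^\infty e^{n^2(\tau'-\tau)}G_n\,d\tau'.$$

On the remaining modes the heat semigroup has norm at most $e^{-\mu\tau}$, and Duhamel's formula gives the required $L^2$ decay.

The second formula is

$$c=a\,e^{-\tau}\sin x+Z_2,\qquad a>0.\tag{10}$$

To prove it, put $P=\int c\sin x\,dx$, so that $P'=-\int F\sin x\,dx$. Since $F/c$ has a positive lower bound, $P$ decays exponentially. Since $c\ge0$, $c(0,\tau)=0$ and $c_x$ is bounded, we have $(\max c)^3\le{\rm const}\cdot P$. Hence $c=Z_\eta$ for some $\eta>0$. It follows that $F/c-1$ is exponentially small, so $e^\tau P$ has a positive limit.

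Now $F-c=Z_{2\eta}$, and Eq. (9) gives $c=Z_{\min(2\eta,1)}$. Repeating this step gives $c=Z_1$. One more application gives Eq. (10), with $a=(4/\pi)\lim e^\tau P$.

We turn to the two samples. Both empty completely, so $J=\tilde J$ implies $M=\tilde M$. By Eq. (10), $J/M=D\,(1+Z_1)$, and likewise for the second sample. Thus $D-\tilde D$ decays exponentially in $T$. It is analytic in $T^{-1/2}$ at zero, so it vanishes identically. The samples therefore share the same $\tau$ and the same $a$.

Suppose that $F\ne\tilde F$, and let $k\ge2$ be the first index for which $\delta=F_k-\tilde F_k$ is not identically zero. The function $\delta$ is analytic in $T^{-1/2}$. Hence, beyond a sufficiently large $\tau_0$, it has a fixed sign and satisfies $|\delta|\ge\tau^{-m}$ for some positive integer $m$.

Put $y=c-\tilde c$, $w=F(c,\tau)-\tilde F(\tilde c,\tau)$ and $r=w-y$. Taylor's formula and Eq. (10) give

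$$y_\tau-y_{xx}=r_{xx},\qquad r=Z_1\,y+\delta(\tau)\,a^ke^{-k\tau}\sin^kx+Z_{k+1}.\tag{11}$$

If $y=Z_j$ for an integer $j<k$, then $r=Z_{j+1}$, and Eq. (9) applies with $\mu=j+1$. But $\int y\,dx=M-\tilde M=0$, whereas $\int\sin nx\,dx=1/n$ for odd $n$. All the $\alpha_n$ must therefore vanish, so $y=Z_{j+1}$. Starting from $j=1$, we reach $y=Z_k$. The term $Z_1y$ in Eq. (11) can now be absorbed into $Z_{k+1}$.

Equality of the fluxes gives $w$ three boundary conditions: $w=w_x=0$ at $x=0$, and $w_x=0$ at $x=\pi/2$. Consider

$$\psi_s(x)=\cos[\sqrt s\,(\pi/2-x)],$$

which is an entire function of $s$. Integration by parts gives $\int w_{xx}\psi_s\,dx=-s\int w\psi_s\,dx$ for every $s$, whether or not $s$ is an eigenvalue. Since $y_\tau=w_{xx}$,

$$\frac{d}{d\tau}\Big(e^{s\tau}\!\int y\,\psi_s\,dx\Big)=-s\,e^{s\tau}\!\int r\,\psi_s\,dx .$$

For $0<s<k$ we integrate from $\tau_0$ to infinity and obtain

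$$e^{s\tau_0}\!\int y(x,\tau_0)\,\psi_s\,dx=s\,a^kS(s)\,\Lambda(s)+\Omega(s),\tag{12}$$

where

$$S(s)=\int\sin^kx\;\psi_s\,dx,\qquad\Lambda(s)=\int_{\tau_0}^\infty\delta(\tau)\,e^{(s-k)\tau}d\tau .$$

The term $\Omega$ comes from $Z_{k+1}$ and is analytic for ${\rm Re}\,s<k+1$. The function $S$ and the left side of Eq. (12) are entire. Cauchy's beta integral [17] gives

$$S(k)=\frac{\pi\,k!}{2^{k+1}\,\Gamma\!\big(1+\frac{k+\sqrt k}{2}\big)\,\Gamma\!\big(1+\frac{k-\sqrt k}{2}\big)}>0 .\tag{13}$$

Equation (12) thus continues $\Lambda$ analytically through $s=k$. However, the fixed sign of $\delta$ and its lower bound imply

$$|\Lambda^{(m)}(s)|\ge\frac{e^{(s-k)\tau_0}}{k-s},$$

which diverges as $s\uparrow k$. This contradiction shows that all the coefficients $F_k$ agree. By analyticity, $\Phi=\tilde\Phi$.

For the isotherm (4), the coefficient of $u^k$ in $c$ is $(-1)^{k-1}\int\kappa^{-k}e^{kE/RT}dN$. Its expansion in $1/T$ gives $\int\kappa^{-k}E^j\,dN$ for all $k\ge1$ and $j\ge0$. These are all the moments of the compactly supported measure $\kappa^{-1}N$ in the variables $E$ and $1/\kappa$. By the Weierstrass theorem they determine $N$.

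It remains to recover the profile. By Eq. (7), $u-\tilde u$ solves a homogeneous linear parabolic equation with smooth coefficients for $t>0$. It vanishes together with its $x$-derivative at $x=0$. We may therefore extend it by zero to $x<0$, extending the coefficients smoothly. By unique continuation [18], a solution of such an equation that vanishes on a spatial subinterval during a time interval vanishes at all $x$ during that interval. Hence $c=\tilde c$ for $t>0$, and $t\to0$ gives $c_0=\tilde c_0$. This proves Result I.

The argument for the isotherm also applies to a hold, where $D$ and $\delta$ are constants. Any segment of an isothermal trace thus determines the complete isotherm at that temperature. This version needs no assumption about the temperature dependence of $\Phi$.

Result I concerns exact data and gives no bound on the effect of noise. We therefore derive explicit relations for the quantities of most interest, none of which uses analytic continuation. The first applies the idea of temperature modulation [19] to a sample with concentration gradients.

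**Result II.** *If the heating rate changes abruptly from $\beta_-$ to $\beta_+$ at some time $t>0$ and temperature $T$, then, at any loading,*

$$q(0,T)=\frac{RT^2}{\beta_--\beta_+}\left[\Big(\frac{d\ln J}{dt}\Big)_{-}-\Big(\frac{d\ln J}{dt}\Big)_{+}\right].\tag{14}$$

At the moment of the change the profile is smooth, and $u=u_{xx}=0$ at $x=0$. Because $\Phi_T(0,T)=0$, these are the compatibility conditions of orders zero and one for Eq. (7) at either heating rate. Schauder theory [14] then places $u$ in the Hölder class $C^{3+\alpha,(3+\alpha)/2}$, $0<\alpha<1$, on both sides of the change. In particular, $u_{xxx}$ is continuous across it. Differentiating Eq. (7) in $x$ at $x=0$ gives

$$\frac{dJ}{dt}=D\,u_{xxx}(0,t)+\beta\,\frac{D'}{D}\,J .$$

Only the last term jumps, which proves Eq. (14). The zero-coverage energy appears even for a heavily loaded sample because the coverage vanishes at the open face.

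The next relation separates diffusive from inhomogeneous broadening.

**Result III.** *During a hold, as $M\to0$,*

$$J/M=D\,[1+AM+BM^2+o(M^2)],\tag{15}$$

*with $A$ and $B$ independent of the initial profile. Let $t_j=\tan(\sqrt j\,\pi/2)$. For the isotherm (4), the relative variance of the site affinities is*

$$\frac{\langle b^2\rangle-\langle b\rangle^2}{\langle b\rangle^2}=1+\sqrt6\,t_2t_3-t_2^2-\frac{t_2^2}{2}\frac{B}{A^2}\approx0.715-0.863\,\frac{B}{A^2}.\tag{16}$$

*Hence $B/A^2\le0.828\ldots$, with equality if and only if all sites have the same affinity. For a common $\kappa$, this means a single binding energy.*

To derive this, write $U=u/D$ and $c=U+\gamma_2U^2+\gamma_3U^3+\dots$. Set $\varepsilon=ae^{-\tau}$ and $\xi=\pi/2-x$. We seek expansions $U=\sum\varepsilon^jU_j$ and $c=\sum\varepsilon^jc_j$ through third order, and put $c_j=U_j+h_j$. Equation (8) requires $U_j''+jU_j=-jh_j$, with the boundary conditions of Eq. (2). This gives

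$$U_1=\cos\xi,\qquad h_1=0,\qquad h_2=\gamma_2\cos^2\xi,$$

$$U_2=\gamma_2\Big[\frac{\psi_2(x)}{\psi_2(0)}-\sin^2\xi\Big],\qquad h_3=2\gamma_2U_1U_2+\gamma_3U_1^3 .$$

The problems for $j=2,3$ are uniquely solvable, because 2 and 3 are not odd squares.

Let $y$ be the difference between $c$ and this third-order sum. Then $y=Z_2$ by Eq. (10), and $y_\tau-y_{xx}=\partial_x^2(Z_1y)+Z_4$. We apply Eq. (9) with $\mu=3$ and then with $\mu=4$. Only the mode $n=1$ could occur, and $y=Z_2$ excludes it. Thus

$$M=\varepsilon+m_2\varepsilon^2+m_3\varepsilon^3+Z_4,\qquad m_j=\int c_j\,dx .$$

Multiplying the equation for $U_j$ by $\psi_j$ and integrating gives

$$m_j=\frac{\partial_xU_j(0)}{j}=\frac{1}{\psi_j(0)}\int h_j\psi_j\,dx,\qquad j=2,3.$$

The required integrals follow from the product formulas for cosines:

$$\int\cos^2\xi\;\psi_2\,dx=\frac{t_2\psi_2(0)}{\sqrt2},\qquad\int\cos^3\xi\;\psi_3\,dx=\int\cos\xi\;\psi_3\,dx=-\frac{\psi_3(0)}2,$$

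$$\int\cos\xi\;\psi_2\psi_3\,dx=\frac{2+\sqrt6\,t_2t_3}{4}\,\psi_2(0)\psi_3(0).$$

Therefore

$$m_2=\frac{t_2}{\sqrt2}\,\gamma_2,\qquad m_3=\Big(1+\frac{\sqrt6}{2}\,t_2t_3\Big)\gamma_2^2-\frac{\gamma_3}{2}.\tag{17}$$

Eliminating $\varepsilon$ between $M$ and $J/D=\varepsilon+2m_2\varepsilon^2+3m_3\varepsilon^3+Z_4$ gives Eq. (15), with $A=m_2$ and $B=2(m_3-m_2^2)$. For the isotherm (4), $\gamma_2=-D\langle b\rangle$ and $\gamma_3=D^2\langle b^2\rangle$. Substitution gives Eq. (16), where $t_2\approx-1.3137$ and $t_3\approx-0.4476$.

Equation (16) assumes independent sites. For interacting adsorbates Eqs. (15) and (17) still hold and give the first two nonlinear coefficients of the isotherm.

The last relation uses only integrated spectra. The equal-conversion method [20] was derived for a rate law with one activation energy. We show what it measures when both gradients and inhomogeneity are present.

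**Result IV.** *Two ramps with rates $0<\beta_1<\beta_2$ start from the same profile at $T_0$ and reach the same $M$ at temperatures $T_1,T_2>T_0$. Suppose that $q_-\le q\le q_+$ for $0<c\le\sup c_0$ and $T_0\le T\le\max(T_1,T_2)$. Then the equation*

$$\frac1{\beta_1}\int_{T_0}^{T_1}e^{-E/RT}dT=\frac1{\beta_2}\int_{T_0}^{T_2}e^{-E/RT}dT\tag{18}$$

*has exactly one root $E^*$, and $q_-\le E^*\le q_+$.*

For Langmuir sites, Eq. (6) then places $E^*$ between the smallest and largest site energies. For a single energy, $E^*$ is exact at any loading.

Call the two sides of Eq. (18) $\zeta_1(E)$ and $\zeta_2(E)$. For fixed $E$, use $\zeta=\int_0^t e^{-E/RT}dt'$ as the time variable. Run $i$ obeys

$$\partial_\zeta c^{(i)}=\partial_x^2\Phi_i(c^{(i)}),\qquad\Phi_i=e^{E/RT}\Phi,$$

with $T$ the temperature of that run. At equal $\zeta$, run 2 is hotter. For $E=q_+$, the function $e^{E/RT}\Phi$ does not increase with $T$, so $\Phi_2\le\Phi_1$.

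We compare potentials, as is customary for the porous medium equation [21]. Let $-\partial_x^2V_i=c^{(i)}$, with the boundary conditions of Eq. (2). Then $\partial_\zeta V_i=-\Phi_i(c^{(i)})$. The difference $W=V_2-V_1$ vanishes initially and satisfies

$$W_\zeta\ge\Phi_1(c^{(1)})-\Phi_1(c^{(2)})=d\,W_{xx},$$

where $d>0$ is a mean value of $\partial_c\Phi_1$. The maximum principle gives $W\ge0$. Since $W$ vanishes at $x=0$, it follows that $M_2-M_1=W_x(0,\zeta)\ge0$.

Because $M$ decreases strictly, equal retained amounts require $\zeta_2(q_+)\ge\zeta_1(q_+)$. For $E=q_-$ the inequalities reverse, so a root lies in $[q_-,q_+]$. The inequality at $q_+$ also forces $T_2>T_1$. The ratio $\zeta_2/\zeta_1$ is then strictly increasing in $E$, as one sees by splitting the integral at $T_1$ and multiplying both parts by $e^{E/RT_1}$. The root is therefore unique.

Table 1 compares the procedures.

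**Table 1.** Data and assumed parameters needed to obtain binding energies.

| Procedure | Data | Assumed parameters | Outcome |
|---|---|---|---|
| CDD fit [3] | ramps | $\nu$, $\lambda$, surface area, profile | one energy, error up to 15% |
| Result I | one exact ramp segment | none | isotherm, energy distribution, profile |
| Eq. (14) | one change of heating rate | none | low-coverage energy |
| Eq. (16) | tail of one hold | none | variance of site affinities |
| Eq. (18) | two identically dosed ramps | none | energy within the range of $q$ |

Simple estimates indicate the size of these effects for Xe near 140 K. In the linear model, the fractional release from a layer of depth $\ell\ll L$ depends only on $\tau/\ell^2$. A tenfold change in the assumed depth is thus approximately offset by an energy shift of $2RT\ln10\approx5$ kJ/mol. This contribution is not among those listed in the error estimate of Ref. [3], and it is absent from Eqs. (14) and (18). For $E=27$ kJ/mol, a tenfold increase in heating rate gives $T_2-T_1\approx14$ K. An error of 0.2 K in this difference changes $E^*$ by about 1.5%.

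The calculated groove and endohedral energies of Ref. [3] differ by 2.6 kJ/mol, which is within the uncertainty of the original fit. Suppose these were independent sites with a common $\kappa$, holding equal shares of the dilute adsorbate. The variance in Eq. (16) would then be $\tanh^2(\Delta E/2RT)\approx0.65$, and $B/A^2$ would fall from 0.83 to 0.07.

Instrumental and model errors remain. Equation (14) requires fast thermal and pumping response, and Eq. (16) requires a well-controlled background. All results assume local equilibrium, a uniform slab and negligible pressure at its open face.

## 4. Conclusions

Within the CDD model, extended to nonlinear analytic isotherms, one exact TD spectrum determines both the isotherm and the initial profile. Broadening by diffusion and broadening by inhomogeneity are therefore distinguishable in principle, and Eq. (16) gives an explicit test. The low-coverage binding energy follows from Eq. (14) without the assumed parameters that limited the earlier determination to 15%. A revised numerical value for Xe on SWNT bundles will require measurements with a change of heating rate or with two rates.

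[1] A.J. Zambano, S. Talapatra and A.D. Migone, Phys. Rev. B **64** (2001) 075415.
[2] D.S. Rawat, L. Heroux, V. Krungleviciute and A.D. Migone, Langmuir **22** (2006) 234.
[3] H. Ulbricht, J. Kriebel, G. Moos and T. Hertel, Chem. Phys. Lett. **363** (2002) 252.
[4] H. Ulbricht, Surf. Sci. **603** (2009) 1853.
[5] P.J. Barrie, Phys. Chem. Chem. Phys. **10** (2008) 1688.
[6] M. Schmid, G.S. Parkinson and U. Diebold, ACS Phys. Chem. Au **3** (2023) 44.
[7] R. Kirchheim, Metall. Mater. Trans. A **47** (2016) 672.
[8] E. García-Macías, Z.D. Harris and E. Martínez-Pañeda, arXiv:2411.01231.
[9] A. Díaz, I.I. Cuesta, E. Martínez-Pañeda and J.M. Alegre, arXiv:2007.15983.
[10] J.R. Cannon and P. DuChateau, SIAM J. Appl. Math. **24** (1973) 298.
[11] H. Egger, J.-F. Pietschmann and M. Schlottbom, arXiv:1703.07459; B. Kaltenbacher and W. Rundell, arXiv:2101.06696.
[12] A. Feizmohammadi, arXiv:2501.10590.
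[13] L. Chen, Y. Jiang, H. Liu, C.W.K. Lo and L. Tao, arXiv:2505.08473.
[14] O.A. Ladyženskaja, V.A. Solonnikov and N.N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, Providence, 1968), Chs. III–V.
[15] S.B. Angenent, Proc. Roy. Soc. Edinburgh A **115** (1990) 91.
[16] C. Foias and J.-C. Saut, Ann. Inst. H. Poincaré Anal. Non Linéaire **4** (1987) 1.
[17] NIST Digital Library of Mathematical Functions, Eq. 5.12.5.
[18] J.-C. Saut and B. Scheurer, J. Differential Equations **66** (1987) 118.
[19] J.R. Engstrom and W.H. Weinberg, Phys. Rev. Lett. **55** (1985) 2017.
[20] T. Ozawa, Bull. Chem. Soc. Jpn. **38** (1965) 1881; S. Vyazovkin, J. Comput. Chem. **18** (1997) 393.
[21] J.L. Vázquez, *The Porous Medium Equation* (Oxford University Press, 2007).
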